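# Sharp Stabilization Threshold for Bosons with 3-Body Attraction and 2-Body Repulsion in an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how deep an optical lattice $\epsilon\sin^2(qx)$ must be to stabilize nodeless solitons of the one-dimensional Gross-Pitaevskii equation with two-body repulsion $g$ and three-body attraction. The known threshold, $2qg/(\pi G_c)$ with $G_c\approx0.663$, was obtained in a variational approximation. We prove that the minimal depth is of order $qg+g^4/q^2$ for all $g$. For $g\ll q$ it is asymptotic to $2qg/(\pi G_s)$ with $G_s\approx1.696$, which is smaller by a factor of $2.56$. Below it every nodeless soliton is exponentially unstable. Just above it there are orbitally stable solitons, all with three-body strengths beyond the critical value for collapse. We also characterize exactly when a ground state exists. The earlier threshold is asymptotically exact for ground states in a shallow lattice, and is replaced by a quartic law in a deep one.

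## I. Introduction

Optical lattices (OLs) are a standard means of controlling Bose-Einstein condensates [1]. In particular, they can stabilize solitons that would collapse or decay in free space [2,3]. In one dimension, critical collapse is driven by a quintic attraction, which may come from three-body forces [4] or from the finite transverse size of the condensate [5]. The purely quintic Gross-Pitaevskii equation (GPE) has Townes solitons at a single value $c^*$ of the attraction strength $c$. When a two-body repulsion $g$ is added, all free solitons are unstable [5].

Fersino, Malomed, Mussardo and Trombettoni [6] asked whether an OL can stabilize these solitons. Using the variational approximation (VA), supported by numerical ground states, they found a window $c^{**}<c<c^*$ that opens when the depth exceeds
$$\epsilon_{\rm crit}=\frac{2qg}{\pi G_c},\qquad G_c\approx0.663 .$$
They found metastable states with $c\le c^*$ down to the depth $2qg/(\pi G')$, with $G'\approx1.034$. They also concluded that the lattice alone cannot stabilize solitons with $c>c^*$.

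Zegadlo et al. [7] later studied the same nonlinearity in harmonic and delta-function traps. For a single attractive power in a periodic potential, there are results on the stability of positive solitons [8], on solitons near the band edge [9], and on ground states near the critical norm [10]. Nguyen and Ricaud [11] derived the cubic-quintic energy from a trapped many-body system. The closest rigorous work we know is by Soave and Villata [12], on periodic metric graphs. They show that ground states survive a repulsive term up to a finite critical strength, including the endpoint. These works do not determine the depth at which a lattice begins to support stable solitons.

Here we solve that problem for nodeless solitons, without using an ansatz. We find the order of the minimal depth for every $g$, its sharp constant for weak repulsion, and the limiting stability region. The negative statements cover every nodeless solution, whatever its width, position, number of humps or chemical potential.

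Section II introduces the model. Section III recalls the VA and gives the exact ground-state region. Section IV treats stability in a shallow lattice, and Section V treats arbitrary depth. Section VI contains the conclusions. The proofs are in Appendices A–E.

## II. The model

We use the units of Ref. [6], with $\epsilon,q,g,c>0$. The stationary GPE is
$$-\tfrac12\psi''+V\psi+g\psi^3-c\psi^5=\mu\psi,\qquad V=\epsilon\sin^2(qx),\qquad \int\psi^2=1. \tag{1}$$
A *nodeless soliton* is a positive solution in $H^1(\mathbb R)$, and we write $n=\psi^2$. A *ground state* is a global minimizer, at unit norm, of
$$E(\psi)=\int\Big(\tfrac12|\psi'|^2+V|\psi|^2+\tfrac g2|\psi|^4-\tfrac c3|\psi|^6\Big). \tag{2}$$
By scaling, the problem depends only on $c$, $g/q$ and $\epsilon/q^2$. Norms without a subscript are $L^2$ norms.

Let $\omega=q\sqrt{2\epsilon}$ be the oscillation frequency in a lattice well, and let $E_0>0$ be the bottom of the spectrum of $-\frac12\partial_x^2+V$. Since $V\le\omega^2x^2/2$, we have $E_0\le\omega/2$. The Mathieu expansions [13] give
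$$E_0=\tfrac\epsilon2+O(\epsilon^2/q^2)\quad(\epsilon/q^2\to0),\qquad E_0=\tfrac\omega2\,(1+o(1))\quad(\epsilon/q^2\to\infty). \tag{3}$$
We use two functionals. The first is
$$H(\psi)=\int\Big(\tfrac12|\psi'|^2+(V-E_0)|\psi|^2\Big)\ge0 . \tag{4}$$
The second is controlled by the sharp Gagliardo-Nirenberg inequality [14]:
$$D(\psi)=\int\Big(\tfrac12|\psi'|^2-\tfrac{c^*}3|\psi|^6\Big)\ge\tfrac12\big(1-\|\psi\|^4\big)\|\psi'\|^2,\qquad c^*=\frac{3\pi^2}8 . \tag{5}$$
At unit norm, $D$ vanishes exactly on the Townes solitons, up to translation and phase:
$$R_\sigma(x)=\big[\pi\sigma\cosh(x/\sigma)\big]^{-1/2},\qquad\sigma>0. \tag{6}$$

Small perturbations of a soliton obey the Bogoliubov-de Gennes equations $\nu a=L_-b$, $\nu b=-L_+a$, where
$$L_-=-\tfrac12\partial_x^2+V-\mu+gn-cn^2,\qquad L_+=L_-+2gn-4cn^2 . \tag{7}$$
We call the soliton *stable* if there is no eigenvalue with $\operatorname{Re}\nu>0$. For a nodeless soliton $\mu\le E_0$, and stability is equivalent to
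$$\langle L_+h,h\rangle\ge0\quad\text{for all real }h\in H^1\text{ with }h\perp\psi. \tag{8}$$
If (8) fails, there is a real eigenvalue $\nu>0$. This criterion is classical [15]. Appendix A gives a proof that includes the case $\mu=E_0$.

We denote by $g_s=g_s(\epsilon,q)$ the supremum of those $g$ for which a stable nodeless soliton exists for some $c$.

## III. Variational approximation and the exact ground-state region

Following Ref. [6], set
$$\theta=\pi q\sigma,\qquad G=\frac{2qg}{\pi\epsilon},\qquad T=\frac{2q^2(c^*-c)}{3\epsilon}. \tag{9}$$
The energy of $R_\sigma(x-a)$ is $\frac\epsilon2\Phi$, where
$$\Phi(\theta,a)=1-\cos(2qa)\operatorname{sech}\theta+\frac G\theta+\frac T{2\theta^2}. \tag{10}$$
The point $(\theta,0)$ is a nondegenerate local minimum of $\Phi$ exactly when
$$T=f(\theta)-G\theta,\qquad G<f'(\theta),\qquad\text{where } f(\theta)=\theta^3\frac{\sinh\theta}{\cosh^2\theta}. \tag{11}$$
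Three constants are relevant:
$$G_c=\max_{\theta>0}\frac{\theta}{\cosh\theta}\approx0.663,\qquad G'=\max_{\theta>0}\frac{f(\theta)}\theta\approx1.034,\qquad G_s=\max_{\theta>0}f'(\theta)\approx1.696 . \tag{12}$$
The first two appear in Ref. [6]. The third, attained near $\theta=1.4$, will determine the stabilization threshold.

To go beyond the ansatz, define for $0<c\le c^*$
$$\mathcal G(c)=\sup_{\|\psi\|=1}\frac{\frac{2c}3\int|\psi|^6-2H(\psi)}{\int|\psi|^4},\qquad g_c=\mathcal G(c^*). \tag{13}$$

**Theorem 1.**

(a) *A ground state exists if and only if $c\le c^*$ and $g\le\mathcal G(c)$. Thus there is none for $g>g_c$. For $g\le g_c$ the admissible values of $c$ fill an interval $[c^{**},c^*]$, with $0<c^{**}<c^*$ when $g<g_c$.*

(b) *For $g\le g_c$ there is a stable nodeless soliton for every $c$ in the range*
$$c^{**}\le c<c^*+\frac{3g^2}{4\pi^2E_0}. \tag{14}$$
*Moreover, $0<g_c<g_s$ at every depth.*

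(c) *One has $g_c\le\frac{\pi^2}4\sqrt\omega$ at every depth, and*
$$g_c\sim\frac{\pi G_c}2\,\frac\epsilon q\quad(\epsilon/q^2\to0),\qquad g_c\sim\gamma_c\,(2\epsilon q^2)^{1/4}\quad(\epsilon/q^2\to\infty). \tag{15}$$
*The constant in the second limit is*
$$\gamma_c=\sup_{\|\phi\|=1}\frac{1-2D(\phi)-\int x^2|\phi|^2}{\int|\phi|^4},\qquad\frac{2\pi}{3\sqrt3}\le\gamma_c\le\frac{\pi^2}4 . \tag{16}$$

Part (a) is the lattice counterpart of the result of Ref. [12]. Part (b) shows that the stability window always extends beyond $c^*$. There the energy is unbounded below, but the repulsion creates a barrier against collapse. Local minimizers in the absence of ground states also occur on graphs [16].

Part (c) shows that the threshold of Ref. [6] is asymptotically exact for ground states in a shallow lattice. In a deep lattice it fails, and the required depth is asymptotically $g^4/(2\gamma_c^4q^2)$.

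## IV. The stability region in a shallow lattice

A soliton can be stable without being a ground state. The next result describes all stable nodeless solitons in a shallow lattice, when $G$ stays away from zero.

**Theorem 2.** *Fix $q$. In (a) and (b), consider parameters $(\epsilon_j,g_j,c_j)$ with $\epsilon_j\to0$, and define $G_j,T_j$ by (9).*

(a) *Let $\psi_j$ be stable nodeless solitons, and suppose $\inf_jG_j>0$. Along a subsequence, $G_j$ and $T_j$ have finite limits $G$ and $T$. After lattice translations, $\psi_j\to R_\sigma$ in $H^1$ for some $\sigma>0$, and*
$$T=f(\theta)-G\theta,\qquad G\le f'(\theta). \tag{17}$$

(b) *Suppose $G_j\to G\ge0$ and $T_j\to T$, and that (11) holds for some $\theta>0$. Then for large $j$ there are stable nodeless solitons $\psi_j\to R_\sigma$. They are also orbitally stable in $H^1$ under the time-dependent GPE.*

(c) *Put*
$$\epsilon_s=\frac{2qg}{\pi G_s}. \tag{18}$$
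*For each $\delta\in(0,1)$ the following holds when $g/q$ is small enough. If $\epsilon\le(1-\delta)\epsilon_s$, every nodeless soliton, for every $c$, has a real unstable eigenvalue. If $\epsilon\ge(1+\delta)\epsilon_s$, a stable nodeless soliton exists for some $c$.*

The depth (18) is smaller than the ground-state threshold by the factor $G_s/G_c\approx2.56$. It is smaller than the metastability threshold of Ref. [6] by the factor $G_s/G'\approx1.64$.

For $G'<G<G_s$, Eq. (17) forces $T<0$. Hence, as the lattice is deepened, the first stable solitons appear entirely in the region $c>c^*$.

## V. The effect of a deep lattice

A deep lattice cannot be treated as a perturbation of the Townes soliton. We use instead a consequence of stability itself: a stable nodeless soliton is confined to a length of order $1/g$, whatever the depth. To withstand the repulsion on that length, the curvature of the lattice must satisfy $\omega^2\gtrsim g^4$.

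**Theorem 3.** *There is an absolute constant $C$ such that, for all $\epsilon$ and $q$,*
$$C^{-1}\min\{\epsilon/q,(\epsilon q^2)^{1/4}\}\le g_c<g_s\le C\min\{\epsilon/q,(\epsilon q^2)^{1/4}\}. \tag{19}$$
*Consequently, with another absolute constant $C$:*

- *if $\epsilon<C^{-1}(qg+g^4/q^2)$, every nodeless soliton, for every $c$, has a real unstable eigenvalue;*
- *if $\epsilon\ge C(qg+g^4/q^2)$, a stable nodeless soliton exists for every $c$ in the window (14).*

The linear relation between depth and repulsion therefore holds only for $g\lesssim q$.

## VI. Conclusions

The lattice depth needed to stabilize a nodeless soliton with two-body repulsion and three-body attraction is of order $qg+g^4/q^2$. For weak repulsion it is asymptotic to $2qg/(\pi G_s)$. Stability always sets in before a ground state appears, and it extends beyond the critical attraction $c^*$.

We have not determined the sharp deep-lattice constant for $g_s$; for $g_c$ it is given by (16). Sign-changing solutions, such as solitons in finite band gaps, are outside the scope of these results.

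## Appendix A: The second variation

**1. The stability criterion.** Let $\varphi$ be Lipschitz, with $\varphi'$ compactly supported. Testing (1) against $\psi\varphi^2$ gives
$$\langle L_-\psi\varphi,\psi\varphi\rangle=\tfrac12\int n\varphi'^2 . \tag{A1}$$
Hence $L_-\ge0$, and its kernel is spanned by $\psi$. Its essential spectrum begins at $E_0-\mu$, so $\mu\le E_0$.

Assume (8), and let $\nu\ne0$ be an eigenvalue. Then $a\perp\psi$. Also $\langle b,L_-b\rangle>0$, since otherwise $a=b=0$. Thus $\langle a,b\rangle\neq0$. The identity
$$\langle a,L_+a\rangle\langle b,L_-b\rangle=-\nu^2|\langle a,b\rangle|^2$$
then gives $\nu^2\le0$.

Conversely, let $h$ violate (8). Its spectral projections onto $[1/k,k]$, with respect to $L_-$, converge to $h$ in $H^1$ and lie in the range of $L_-^{1/2}$. So the operator $L_-^{1/2}L_+L_-^{1/2}$ has a negative direction. It is a relatively compact perturbation of $L_-^2\ge0$, and therefore has an eigenvalue $-\nu^2<0$, with eigenfunction $v$. The pair $a=L_-^{1/2}v$, $b=-L_+a/\nu$ is an unstable mode.

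We shall often use this consequence of (8):

> (S) For a stable soliton, the form of $L_+$ cannot be negative on two functions with disjoint supports.

Indeed, a nonzero combination of two such functions would be orthogonal to $\psi$.

**2. Displacements of the density.** Define the momentum flux
$$\Pi=\tfrac12(\psi'^2-\psi\psi'')+\tfrac g2n^2-\tfrac{2c}3n^3 .$$
Equation (1) gives $\Pi'=-V'n$, and $\Pi$ vanishes at infinity. Hence
$$\int V'n=0,\qquad|\Pi|\le\int|V'|\,n. \tag{A2}$$

For $\xi\in C_c^\infty$ and small $t$, define $\psi_t(x+t\xi(x))=\psi(x)J^{-1/2}$, with $J=1+t\xi'$. This curve preserves the norm. Its tangent at $t=0$ is $-h_\xi$, where $h_\xi=\xi\psi'+\frac12\xi'\psi\perp\psi$. Changing variables,
$$E(\psi_t)=\int\Big[\frac1{2J^2}\Big(\psi'-\frac{\psi J'}{2J}\Big)^2+V(x+t\xi)\,n+\frac{gn^2}{2J}-\frac{cn^3}{3J^2}\Big].$$
The second derivative of the kinetic term at $t=0$ is
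$$\int\Big(\tfrac14n\xi''^2+3\psi\psi'\xi'\xi''+3\psi'^2\xi'^2\Big)=\int\Big(\tfrac14n\xi''^2+\tfrac32(\psi'^2-\psi\psi'')\xi'^2\Big).$$
The other terms contribute $\int[V''n\xi^2+(gn^2-2cn^3)\xi'^2]$. Since $\psi$ is a constrained critical point,
$$Q(\xi):=2\langle L_+h_\xi,h_\xi\rangle=\int\Big[\tfrac14n\xi''^2+\big(3\Pi-\tfrac g2n^2\big)\xi'^2+V''n\xi^2\Big]. \tag{A3}$$
Stability implies $Q\ge0$.

If $\psi$ decays exponentially, affine $\xi$ are allowed by a cutoff argument. Also $\int\Pi=\int(x-a)V'n$ for any $a$. This gives
$$Q(1)=\int V''n,\qquad Q(x-a)=\int\big[3(x-a)V'+(x-a)^2V''\big]n-\tfrac g2\int n^2, \tag{A4}$$
and the virial identity
$$2D(\psi)+\tfrac23(c^*-c)\int n^3+\tfrac g2\int n^2=\int xV'n. \tag{A5}$$

## Appendix B: Minima of the energy

Here we prove Theorem 1(a,b).

**1. A priori bounds.** Suppose $c\le c^*$, $\|\psi\|=1$ and
$$H(\psi)+\tfrac g2\int|\psi|^4\le\tfrac c3\int|\psi|^6. \tag{B1}$$
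Then
$$\frac{3g}{2c}\le\|\psi\|_\infty^2\le\|\psi'\|\le\frac{4cE_0}{3g}. \tag{B2}$$
The first inequality follows from $H\ge0$, and the second is elementary. For the third, put $p=\|\psi'\|$ and $p_0=3g/(2c)\le p$. By (5) and (B1), $\frac g2\int|\psi|^4\le E_0$. Therefore
$$\tfrac12p^2\le E_0+H(\psi)\le E_0+\Big(\frac p{p_0}-1\Big)\frac g2\int|\psi|^4\le\frac{E_0\,p}{p_0},$$
which is the claim.

Comparing the two ends of (B2) gives $\mathcal G(c)\le\frac{2c}3\sqrt{2E_0}$. In particular, $g_c\le\frac{\pi^2}4\sqrt\omega$. In the other direction, inserting $R_\sigma$ in (13) gives
$$g_c\ge\sup_{\theta>0}\frac{\pi\theta}q\Big[E_0-\frac\epsilon2(1-\operatorname{sech}\theta)\Big]>0. \tag{B3}$$

**2. Compactness.** For $c\le c^*$ let $B(s)=cs$. For $c>c^*$ let
$$B(s)=c^*s+(c-c^*)\min\{s,K\},\qquad K=\frac{3g}{4(c-c^*)}.$$
Define
$$F(\psi)=H(\psi)+\tfrac g2\int|\psi|^4-\tfrac13\int B(|\psi|^2)|\psi|^4,\qquad e=\inf_{\|\psi\|=1}F(\psi).$$
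On the unit sphere, $F=E-E_0$ if $c\le c^*$ or $\|\psi\|_\infty^2\le K$. For $c>c^*$, $F$ is bounded below by the same functional with parameters $(g/2,c^*)$. Thus $e>-\infty$. Multiplying the band-edge Bloch function by widening cutoffs shows that $e\le0$.

We claim that $e$ is attained if some minimizing sequence satisfies
$$F(\psi_k)\le o(1)\int|\psi_k|^4. \tag{B4}$$
For large $k$, (B1) holds with parameters $g/4$ and $\min\{c,c^*\}$. By (B2), the sequence is bounded in $H^1$ and its maximum stays away from zero. After lattice translations, a subsequence converges weakly and locally uniformly to some $\psi\ne0$. Let $s=\|\psi\|^2$.

Because $B$ is strictly increasing and $H\ge0$, every $v$ with $0<\|v\|<1$ satisfies
$$F(v)>\|v\|^4F(v/\|v\|)\ge\|v\|^4e .$$
If $s<1$, the Brezis-Lieb splitting [17] would give
$$e=F(\psi)+\lim F(\psi_k-\psi)>\big[s^2+(1-s)^2\big]e\ge e,$$
a contradiction. So $s=1$, the nonlinear terms converge, and $\psi$ is a minimizer.

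**3. Proof of Theorem 1(a).** For $c>c^*$, $E(R_\sigma)\to-\infty$ as $\sigma\to0$. Let $c\le c^*$.

- If $g>\mathcal G(c)$, then $F>0$ on the unit sphere and $e=0$. There is no minimizer.
- If $g<\mathcal G(c)$, then $e<0$, and every minimizing sequence satisfies (B4).
- If $g=\mathcal G(c)$, then $e=0$, and a maximizing sequence for (13) satisfies (B4). It is bounded by (B2), so it is also minimizing.

The function $\mathcal G$ is finite and is a supremum of increasing affine functions. It is therefore nondecreasing and continuous on $(0,c^*]$. Together with $\mathcal G(c)\le\frac{2c}3\sqrt{2E_0}$, this gives the stated interval.

**4. Proof of Theorem 1(b).** If $\psi$ is a minimizer, so is $|\psi|$. A nonnegative local minimizer of $E$ solves (1), is positive by uniqueness for the initial-value problem, and satisfies (8). This settles $c^{**}\le c\le c^*$.

Let $g\le g_c$ and $c>c^*$. Evaluating $F$ on the ground state for $(g,c^*)$ shows that $e<0$, so a minimizer $\psi\ge0$ exists. By (B2) with parameters $(g/2,c^*)$, we have $\|\psi\|_\infty^2\le\pi^2E_0/g$. This is less than $K$ exactly when the upper inequality in (14) holds. In that case $F=E-E_0$ near $\psi$, and $\psi$ is a local minimizer of $E$.

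Finally, take $g=g_c$ and $c>c^*$ in the window (14). The strict inequalities $e<0$ and $\pi^2E_0/g<K$ persist when $g$ is slightly increased. Hence $g_s>g_c$.

## Appendix C: A bound valid at every depth

We prove that every stable nodeless soliton satisfies
$$g\le C\sqrt\omega \tag{C1}$$
with an absolute constant $C$.

**1. Localization.** We test the stability inequality on the solution times a cutoff, as Farina [18] did for Lane-Emden equations.

Equation (1) gives $c\int n^3=H(\psi)+E_0-\mu+g\int n^2$. Hence $\langle L_+\psi,\psi\rangle=2g\int n^2-4c\int n^3<0$, and $L_+$ has a compactly supported negative direction.

Let $x_1$ be the supremum of those $a$ for which $L_+\ge0$ on $C_c^\infty(-\infty,a)$. By (S), $x_1$ is finite and $L_+\ge0$ also on $C_c^\infty(x_1,\infty)$.

Let $\varphi$ be as in (A1) and vanish near $x_1$. Then $\langle L_+\psi\varphi,\psi\varphi\rangle\ge0$, that is,
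$$4c\int n^3\varphi^2\le\tfrac12\int n\varphi'^2+2g\int n^2\varphi^2 .$$
On the other hand, (A1) and $\mu\le E_0$ give
$$H(\psi\varphi)+g\int n^2\varphi^2\le\tfrac12\int n\varphi'^2+c\int n^3\varphi^2 .$$
Eliminating $c$,
$$H(\psi\varphi)+\tfrac g2\int n^2\varphi^2\le\tfrac58\int n\varphi'^2 . \tag{C2}$$

Let $\eta$ vanish for $|x-x_1|\le\ell/2$, equal $1$ for $|x-x_1|\ge\ell$, and be linear in between. Taking $\varphi=\eta^2$ and using the Schwarz inequality gives
$$g^2\int n^2\eta^4\le25\int\eta'^4=400/\ell^3 .$$
So the mass in $\ell<|x-x_1|<2\ell$ is at most $20\sqrt2/(g\ell)$. We sum this over dyadic shells. We also take $\varphi=\eta$ in (C2). The two results are
$$\int_{|x-x_1|>\ell}n\le\frac{60}{g\ell},\qquad\int_{|x-x_1|>\ell}Vn\le\frac\omega2+\frac5{2\ell^2}. \tag{C3}$$

**2. The momentum flux.** Put $\ell=A/g$ with $A\ge120$. Then $I=[x_1-\ell,x_1+\ell]$ carries at least half the mass. Since $V'^2\le2\omega^2V$, (C3) gives
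$$Y:=\int_{\mathbb R\setminus I}|V'|\,n\le\omega\,(\omega+5/\ell^2)^{1/2}.$$
Since $|V''|\le\omega^2$, we have $|V'-V'(x_1)|\le\omega^2\ell$ on $I$. The identity $\int V'n=0$ then gives $|V'(x_1)|\le2(\omega^2\ell+Y)$. By (A2),
$$|\Pi|\le3(\omega^2\ell+Y).$$

**3. The destabilizing displacement.** Fix $\chi\in C_c^\infty(-2,2)$ with $\chi(s)=s$ on $[-1,1]$. Insert $\xi=\ell\,\chi((x-x_1)/\ell)$ in (A3). Since $\int_In^2\ge1/(8\ell)$, stability gives
$$\frac A{16\ell^2}\le\frac g2\int n^2\xi'^2\le C_\chi\Big(\frac1{\ell^2}+\omega^2\ell^2+\omega^{3/2}\ell+\omega\Big),$$
where $C_\chi$ depends only on $\chi$.

Choose $A=\max\{120,32C_\chi\}$. Then $s=\ell\sqrt\omega$ satisfies $1\le s^2+s^3+s^4$, so $s\ge\frac12$. This proves (C1) with $C=2A$.

## Appendix D: The shallow-lattice limit

We set $q=1$, pass to subsequences freely, and often omit the index $j$.

### 1. Proof of Theorem 2(a)

*Step 1: rescaling.* Let $w=1+O(\epsilon)$ be the positive periodic solution of $-\frac12w''+Vw=E_0w$. Let $m$ be the maximum of $\sqrt c\,\psi^2/w^2$, attained at $x=a$. Put
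$$c^{1/4}\psi=\sqrt m\,w\,U(z),\qquad z=m\int_a^x\frac{dx'}{w^2},\qquad\rho(z)=w(x)^2 .$$
Then $0<U\le1=U(0)$ and $\|\rho-1\|_\infty=O(\epsilon)$. Equation (1) becomes
$$\tfrac12U''=N(z,U):=\Lambda\rho^2U+\Gamma\rho^3U^3-\rho^4U^5,\qquad\Lambda=\frac{E_0-\mu}{m^2}\ge0,\quad\Gamma=\frac g{m\sqrt c}. \tag{D1}$$
The normalization reads $\sqrt c=\int\rho^2U^2\,dz$. Writing $h=w\,k(z)$ turns (8) into
$$\mathcal B(k):=\int\big(\tfrac12k'^2+N_Uk^2\big)\ge0\quad\text{whenever}\quad\int\rho^2Uk=0. \tag{D2}$$

Since $U''(0)\le0$, the numbers $\Lambda_j$ and $\Gamma_j$ are bounded. We may assume that they converge, and that $U_j\to U_\infty$ in $C^2_{\rm loc}$. The limit is a bounded positive solution of
$$\tfrac12U''=\Lambda_\infty U+\Gamma_\infty U^3-U^5. \tag{D3}$$
The constants $\Lambda_\infty$ and $\Gamma_\infty$ cannot both vanish, since a positive function on $\mathbb R$ cannot be strictly concave.

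By the first integral, a bounded positive solution of (D3) is constant, periodic, or a single pulse decaying to zero. For any of these, the limiting form satisfies
$$\mathcal B_\infty(U\varphi)=\int\Big[\tfrac12U^2\varphi'^2+(2\Gamma_\infty U^4-4U^6)\varphi^2\Big].$$
Multiplying (D3) by $U$ shows that the integral, or period average, of $U^6$ is at least that of $\Gamma_\infty U^4$. So $U$ times a long cutoff is a negative direction.

In the constant and periodic cases there are two such directions with disjoint supports. They persist for large $j$, contradicting (S). Hence $U_\infty$ is a pulse, and the first integral gives $\Lambda_\infty/2+\Gamma_\infty/4=1/6$.

*Step 2: there is no second hump.* Choose $Z$ with $U_\infty(Z)<1/4$. Suppose that $U_j(z_j)>1/4$ with $|z_j|\ge Z$ for infinitely many $j$. Then $|z_j|\to\infty$, and $U_j(\cdot+z_j)$ converges to a bounded positive solution of (D3). This supplies a second negative direction, contradicting (S).

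So $U_j\le1/4$ for $|z|\ge Z$. Since $\Lambda_\infty+\Gamma_\infty\ge1/3$, Eq. (D1) implies there, for large $j$,
$$U_j''\ge\Lambda_jU_j+\Gamma_jU_j^3 .$$
The maximum principle gives $U_j\le Ce^{-\kappa|z|}$, with $\kappa>0$, if $\Lambda_\infty>0$. It gives $U_j\le C/(1+|z|)$ if $\Gamma_\infty>0$. In either case $U_j\to U_\infty$ in $L^2$, and by (D1) the sequence is bounded in $H^1$.

*Step 3: the limit is a Townes soliton.* Write $\widetilde U=\frac12U+zU'$. Differentiating (D1) gives
$$\big(-\tfrac12\partial_z^2+N_U\big)\widetilde U=-2\Lambda\rho^2U-\Gamma\rho^3U^3-zN_z, \tag{D4}$$
where $N_z$ differentiates only the coefficients. Also $\int U\widetilde U=0$ and $\int U^3\widetilde U=\frac14\int U^4$. Hence
$$\mathcal B_\infty(\widetilde U_\infty)=-\tfrac14\Gamma_\infty\int U_\infty^4 .$$
This also holds when $\Lambda_\infty=0$, because then $U_\infty=(1+2z^2/3)^{-1/2}$ and $\widetilde U_\infty\in H^1$.

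If $\Gamma_\infty>0$, the function $\widetilde U_\infty-\alpha_jU_j$, with suitable $\alpha_j\to0$, violates (D2). Therefore
$$\Gamma_\infty=0,\qquad\Lambda_\infty=\tfrac13,\qquad U_\infty^2=\operatorname{sech}\big(\sqrt{8/3}\,z\big),\qquad c_j\to c^* .$$
Moreover, $U_j$, $U_j'$ and $U_j''$ decay exponentially, uniformly in $j$.

*Step 4: the width is of the order of the lattice period.* Pair (D4) with $\widetilde U_j$. The term $zN_z$ produces integrals that are $O(\epsilon)$, uniformly in $m$:
$$\int z(\rho^k)'U^p\widetilde U=-\int(\rho^k-1)\big(zU^p\widetilde U\big)'=O(\epsilon).$$
In the other terms, replacing $\rho$ by $1$ costs $O(\epsilon)$. So does subtracting the multiple of $U_j$ needed for the constraint in (D2). Thus
$$0\le-\tfrac14\Gamma_j\int U_j^4+O(\epsilon).$$
It follows that $\Gamma_j=O(\epsilon)$, that is, $G_j\le Cm_j$.

Next, $\int n^2\ge m/C$ and $\int|x-a|^kn\le Cm^{-k}$ for $k=1,2$. The inequality $Q(x-a)\ge0$ in (A4) then gives
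$$G_j\le C(m_j^{-2}+m_j^{-3}).$$
Since $\inf G_j>0$, the numbers $m_j$ are bounded above and away from zero, and $G_j$ is bounded.

We may therefore assume that $G_j\to G$, that $\mu_j\to-1/(8\sigma^2)$, and, after lattice translations, that $\psi_j\to R_\sigma(\cdot-a)$ in $H^1$ with uniform exponential decay.

*Step 5: the limiting conditions.* Divide (A2) and $Q(1)\ge0$ by $\epsilon$. The limits are $\sin2a=0$ and $\cos2a\ge0$, so we may take $a=0$. Differentiating $\int VR_\sigma^2=\frac\epsilon2(1-\operatorname{sech}\theta)$ with respect to $\sigma$ gives
$$\int xV'R_\sigma^2=\frac{\epsilon f(\theta)}{2\theta^2},\qquad\int(3xV'+x^2V'')R_\sigma^2=\frac{\epsilon f'(\theta)}{2\theta}.$$
Also $\int R_\sigma^4=2/(\pi\theta)$ and $\int R_\sigma^6=1/(2\theta^2)$. Consequently,
$$\frac{Q(1)}\epsilon\to2\operatorname{sech}\theta,\qquad\frac{Q(x)}\epsilon\to\frac{f'(\theta)-G}{2\theta}. \tag{D5}$$
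This proves $G\le f'(\theta)$.

It remains to identify $T$. The function $u=c^{1/4}\psi$ satisfies $-\frac12u''-\mu u-u^5=O(\epsilon)$ in $L^2$. Let $S$ be the positive decaying solution with zero right-hand side and the same $\mu$, translated to be closest to $u$ in $L^2$. Then $u-S\perp S'$ and $\|u-S\|_{H^1}\to0$.

The linearization at $S$ has kernel spanned by $S'$ and is uniformly invertible on its complement. Hence
$$\|u-S\|_{H^1}\le C\epsilon+C\|u-S\|_{H^1}^2,$$
and so $\|u-S\|_{H^1}=O(\epsilon)$. On the unit sphere, $D$ has its minimum value $0$ at $S/\|S\|$. Therefore $D(\psi_j)=O(\epsilon^2)$. Dividing (A5) by $\epsilon$ now gives $T_j\to f(\theta)-G\theta$.

### 2. Proof of Theorem 2(b)

We perturb off the family of Townes solitons, in the spirit of Ref. [19]. Write $E=D+\frac{\epsilon_j}2P_j$, where
$$P_j(\psi)=\int\Big(2\psi^2\sin^2x+\tfrac\pi2G_j\psi^4+T_j\psi^6\Big).$$
The limiting functional $P$ equals $\Phi$ on Townes solitons. Let $R=R_\sigma$ and
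$$\mathcal K=\{\psi\text{ real}:\ \|\psi\|\le1,\ \|\psi-R\|_{H^1}\le\delta\}.$$
By (11), for small $\delta$, $R$ is the unique minimizer of $P$ among the Townes solitons in $\mathcal K$.

*Existence.* The set $\mathcal K$ is weakly compact. If $v_k\rightharpoonup v$ in $\mathcal K$, then
$$E(v_k)=E(v)+E(v_k-v)+o(1).$$
Since $\|v_k-v\|\le2\delta$, inequality (5) gives $E(v_k-v)\ge0$ for small $\delta$. So $E$ has a minimizer $\psi_j$ on $\mathcal K$.

Comparison with $R$, together with $D\ge0$ on $\mathcal K$, gives $D(\psi_j)\to0$ and $P_j(\psi_j)\le P_j(R)$. Let $v\ne0$ be a weak limit of $\psi_j$. The same splitting, applied to $D$, gives $D(v)=0$ and $\|\psi_j'-v'\|\to0$. By (5), $v$ is a Townes soliton of unit norm, so the convergence is strong in $H^1$. Then $P(v)\le P(R)$, and hence $v=R$.

For large $j$, both $\psi_j$ and $|\psi_j|$ lie at distance less than $\delta$ from $R$. We may thus take $\psi_j\ge0$. Moreover,
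$$\frac d{dt}E(t\psi_j)\Big|_{t=1}\to-2\|R'\|^2<0,$$
which forces $\|\psi_j\|=1$. So $\psi_j$ is a local minimizer on the unit sphere, and therefore a stable nodeless soliton. Since $\mu_j\to-1/(8\sigma^2)$, these solitons decay exponentially, uniformly in $j$.

*Orbital stability.* Let $h_1=\psi_j'$ and $h_2=\frac12\psi_j+x\psi_j'$. Then
$$L_+h_1=-V'\psi_j,\qquad L_+h_2=2\mu_j\psi_j-2V\psi_j-g\psi_j^3-xV'\psi_j .$$
Both are $O(\epsilon)$ in $L^2$, up to a multiple of $\psi_j$.

On the span of $h_1$ and $h_2$, the form of $L_+$ is positive definite of order $\epsilon$. Its diagonal entries are given by (D5), and its off-diagonal entry is $\frac12\int xV''n=o(\epsilon)$.

The limiting operator is nonnegative on $R^\perp$, with null directions $R'$ and $\frac12R+xR'$, and it is coercive on their complement in $R^\perp$ [20]. By continuity, $L_+$ is uniformly coercive on $\{\psi_j,h_1,h_2\}^\perp$. The cross terms are $O(\epsilon)$, so they change the $2\times2$ block only by $O(\epsilon^2)$. Hence $L_+$ is coercive on $\psi_j^\perp$ for large $j$.

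The operator $L_-$ is also coercive there, because $\mu_j<E_0$. Coercivity of both operators on $\psi_j^\perp$ implies orbital stability in $H^1$, by the standard energy-norm Lyapunov argument [20].

## Appendix E: The thresholds

**1. Theorem 1(c), shallow lattice.** Equations (3) and (B3) give $\liminf2qg_c/(\pi\epsilon)\ge G_c$.

At $(g,c)=(g_c,c^*)$ there is a stable nodeless ground state with $E=E_0$. Theorem 2(a) applies to these states. Dividing $E=E_0$ by $\epsilon/2$ and using $D\ge0$, we obtain in the limit
$$1-\operatorname{sech}\theta+G/\theta\le1 .$$
Thus $G\le\theta\operatorname{sech}\theta\le G_c$.

**2. Theorem 1(c), deep lattice.** Put $\phi(x)=\omega^{-1/4}\psi(x/\sqrt\omega)$ and $V_\omega(x)=\omega^{-1}V(x/\sqrt\omega)$. Then $V_\omega\le x^2/2$, and $V_\omega\to x^2/2$ locally uniformly. Also $V_\omega\ge2d^2/\pi^2$, where $d$ is the distance to the nearest minimum.

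Fixed trial functions $\phi$ in (13), together with (3), give $\liminf g_c/\sqrt\omega\ge\gamma_c$. Hence $\gamma_c\le\pi^2/4$. The lower bound in (16) comes from $\phi=R_\sigma$ with $\sigma=2/(\pi\sqrt3)$.

The rescaled ground states at $(g_c,c^*)$ satisfy
$$D(\phi)+\int V_\omega\phi^2+\frac{g_c}{2\sqrt\omega}\int\phi^4=\frac{E_0}\omega\le\frac12. \tag{E1}$$
They are bounded in $H^1$ by (B2), and their tails about the rescaled point $x_1$ are uniformly small by (C3). By (E1), that point stays within a bounded distance of a minimum of $V_\omega$.

After lattice translations, a subsequence therefore converges weakly in $H^1$ and strongly in $L^2$, $L^4$ and $L^6$. Lower semicontinuity in (E1) gives $\limsup g_c/\sqrt\omega\le\gamma_c$.

**3. Theorem 3.** The lower bound in (19) follows from (15) for small and large $\epsilon/q^2$. On compact ranges of $\epsilon/q^2$ it follows from (B3), whose right-hand side is positive and lower semicontinuous in $\epsilon$.

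For the upper bound, (C1) gives $g_s\le C\sqrt\omega$ at every depth. Theorem 2(a) gives $g_s\le C\epsilon/q$ for small $\epsilon/q^2$. In the remaining range this follows from (C1), since there $\sqrt\omega\le C\epsilon/q$.

The two stated consequences follow from (19), criterion (8) and Theorem 1(b).

**4. Theorem 2(c).** Let $g_j\to0$, with $q$ fixed. If $\epsilon_j\le(1-\delta)\epsilon_s$, then $\epsilon_j\to0$ and $G_j\ge G_s/(1-\delta)$. A sequence of stable nodeless solitons would contradict (17).

Now let $\epsilon_j\ge(1+\delta)\epsilon_s$. It suffices to treat two kinds of subsequences.

- If $\epsilon_j$ stays away from zero, then $g_j\le g_c$ eventually, by (19). Theorem 1(b) applies.
- If $\epsilon_j\to0$, we may assume $G_j\to G<G_s$. Choose $\theta$ with $f'(\theta)=G_s$, and choose $c_j$ so that $T_j=f(\theta)-G\theta$. Theorem 2(b) applies.

## References

[1] O. Morsch and M. Oberthaler, Rev. Mod. Phys. **78**, 179 (2006).

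[2] B. B. Baizakov, B. A. Malomed, and M. Salerno, Europhys. Lett. **63**, 642 (2003).

[3] F. Kh. Abdullaev and M. Salerno, Phys. Rev. A **72**, 033617 (2005).

[4] H. P. Büchler, A. Micheli, and P. Zoller, Nature Phys. **3**, 726 (2007).

[5] L. Khaykovich and B. A. Malomed, Phys. Rev. A **74**, 023607 (2006).

[6] E. Fersino, B. A. Malomed, G. Mussardo, and A. Trombettoni, Eur. Phys. J. B **68**, 417 (2009); arXiv:0902.4734.

[7] K. B. Zegadlo, T. Wasak, B. A. Malomed, M. A. Karpierz, and M. Trippenbach, arXiv:1411.6787.

[8] Y. Sivan, G. Fibich, B. Ilan, and M. I. Weinstein, Phys. Rev. E **78**, 046602 (2008).

[9] B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).

[10] Q. Wang and D. Zhao, J. Differential Equations **262**, 2684 (2017); V. D. Dinh, arXiv:1912.08750.

[11] D.-T. Nguyen and J. Ricaud, arXiv:2210.04515.

[12] N. Soave and L. Villata, arXiv:2602.01336.

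[13] NIST Digital Library of Mathematical Functions, §§28.6 and 28.8.

[14] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941); M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[15] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[16] D. Pierotti, N. Soave, and G. Verzini, arXiv:1909.11533.

[17] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983); for the compactness method, P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 109 (1984).

[18] A. Farina, J. Math. Pures Appl. **87**, 537 (2007).

[19] A. Ambrosetti and M. Badiale, Ann. Inst. H. Poincaré C **15**, 233 (1998).

[20] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).
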